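\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\Sb{\mathcal S}
\newcommand\Hh{\mathcal H}
\newcommand\Tb{\overline T}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mean}{mean}

\begin{document}
\title{First-passage times in a crowded environment at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A molecule searching for a target inside a cell has to wait for the surrounding obstacles to move, and it tends to fall back into the hole that it has just left. The simplest model of this situation is a tracer in a hard-core lattice gas. Tejedor \cite{T} computed its mean first-passage time (MFPT) on a periodic lattice with one vacancy. For $n$ vacancies he proposed an approximation, a persistent walk whose persistence is proportional to the obstacle density. We know of no controlled result on the MFPT beyond one vacancy. The existing theory concerns the displacement of the tracer: its Brownian limit \cite{KV}, its self-diffusion coefficient $D$ \cite{NK,Spohn,LOV1,LOV2,MJB}, and upper bounds on its propagator \cite{GGM}.

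Here we treat the many-body problem without any closure assumption. In every dimension $d\ge2$ and at every positive vacancy density, we prove that the MFPT from distance $|r|$ in a volume $V$ is
\[
T(r)=V\Big[\mathcal R+\frac{G(0)-G(r)}{D}+O\big(|r|^{2-d-\gamma}\big)\Big],\qquad\gamma>0,
\]
uniformly in $V$. Here $G$ is the pseudo-Green function of the empty lattice, and the residual term $\mathcal R$ is bounded and independent of $r$. We first recast the single vacancy problem in variational form. This gives explicit upper and lower bounds for every $n$, equation (\ref{bracket}). We then prove the law above, equation (\ref{main}), and obtain the first-passage distribution, equation (\ref{dist}).

\section{Model}

The lattice is $(\mathbb Z/X\mathbb Z)^d$, with $d\ge2$, $X\ge5$ and $V=X^d$. It carries one tracer and $n$ vacancies, and every other site holds an obstacle. Each particle, including the tracer, jumps at rate $1$ to each vacant neighboring site. This is the continuous time version of the model of \cite{T}, as in \cite{NK}, and all our statements refer to it. Multiplying times by $2d$ gives the units of \cite{T}. We set $M=V-1$, assume $1\le n<M$, and write
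\[
p=\frac nM,\qquad c=\frac{M-n}{M-1},\qquad p'=\frac{n-1}{M-2}.
\]
In a large volume, $p\simeq p'$ is the vacancy density and $c$ is the obstacle density.

A state is a pair $(x,\eta)$, where $x$ is the tracer position and, for $y\ne0$, $\eta_y$ is $1$ if $x+y$ is vacant and $0$ otherwise. The uniform measure is reversible. We denote by $\av f$ the average over $\eta$, and put $(f,g)=\av{f^*g}$ and $\|f\|^2=(f,f)$. Let $\sigma_{yz}$ exchange $\eta_y$ and $\eta_z$. The obstacle moves are described by
\[
S=\sum_{y\sim z}(1-\sigma_{yz}),\qquad \Sb(f)=(f,Sf)=\tfrac12\sum_{y\sim z}\|f-\sigma_{yz}f\|^2,
\]
where $y\sim z$ runs over the bonds that avoid the origin. A tracer step along $e_i$ permutes the sites: the content of $e_i$ goes to $-e_i$, and that of any other $y$ goes to $y-e_i$. Let $U_if$ be the value of $f$ after this permutation. The generator is $-\A$, with quadratic form
\[
\E(F)=\sum_x\big(F(x),\A F(x)\big)=\sum_x\Big[\Sb(F(x))+\sum_{i=1}^d\big\|\eta_{e_i}\big(U_iF(x+e_i)-F(x)\big)\big\|^2\Big].
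\]
On a plane wave $e^{\imath q\cdot x}f(\eta)$, the operator $\A$ acts as
\begin{equation}
\A_q=S+\sum_i\nabla_i^*\eta_{e_i}\nabla_i,\qquad\nabla_i=e^{\imath q_i}U_i-1,\qquad\E_q(f)=(f,\A_qf).
\end{equation}
This makes sense for all $q\in[-\pi,\pi]^d$. Sums over $q$ run over the $V$ lattice wave vectors. We also set
\[
\xi_i=e^{\imath q_i}-1,\quad\lambda_i=|\xi_i|^2,\quad\lambda=\sum_i\lambda_i,\qquad
G_s(r)=\frac1V\sum_{q\ne0}\frac{e^{\imath q\cdot r}}{s+\lambda},\quad G=G_0 .
\]
The variance of each coordinate of the unwrapped displacement grows as $2Dt$, where \cite{KV,Spohn}
\begin{equation}
D=\min_\chi\Big[\Sb(\chi)+\sum_i\big\|\eta_{e_i}\big(\delta_{i1}+(U_i-1)\chi\big)\big\|^2\Big].\label{D}
\end{equation}

The target is $x=0$. Let $\mathbf T$ be the first-passage time and $h(x,\eta)$ its mean. The MFPT with obstacles initially at equilibrium is $T(r)=\av{h(r)}$, and the global MFPT is $\Tb=V^{-1}\sum_rT(r)$. Since $h(0)=0$ and $\A h=1$ for $x\ne0$,
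\begin{equation}
V\Tb=\E(h)=\max_{F(0)=0}\Big[2\sum_x\av{F(x)}-\E(F)\Big].\label{var}
\end{equation}
Constants $C$ may change from line to line, but never depend on $X$, $n$, $q$ or $r$.

\subsection{The case of one vacancy}

With one vacancy the tracer performs a persistent walk, whose MFPT is known \cite{T,TVB}. We recover it in a form that will extend to all $n$, by eliminating the vacancy position (a) and then solving (\ref{var}) (b).

\subsubsection{Elimination of the vacancy}

We call the sites $\pm e_i$ the ports. A function on the ports is the sum of its mean, an odd part $m^{\rm o}$, and an even part $m^{\rm e}$ of zero sum. On these two parts, convolution with $G_s$ acts as multiplication by
\[
\alpha_1(s)=G_s(0)-G_s(2e_1),\qquad\alpha_2(s)=G_s(0)+G_s(2e_1)-2G_s(e_1+e_2)
\]
respectively. Therefore
\begin{equation}
\phi=G_s*(m^{\rm o}/\alpha_1+m^{\rm e}/\alpha_2)\label{ext}
\end{equation}
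has port values $m^{\rm o}+m^{\rm e}$. It has zero sum, vanishes at the origin, and solves $(s-\Delta)\phi=0$ off the ports. For these port values it thus minimizes $Q_s(\phi)=\sum_{y\sim z}|\phi(y)-\phi(z)|^2+s\sum_y|\phi(y)|^2$. Subtracting the $2d$ bonds at the origin from its energy on the full lattice, we get
\begin{equation}
Q_s(\phi)=\frac{|m^{\rm o}|^2}{b_1(s)}+\frac{|m^{\rm e}|^2}{b_2(s)},\qquad b_k(s)=\frac{\alpha_k(s)}{1-\alpha_k(s)},\label{ports}
\end{equation}
where $|\cdot|^2$ is the sum of squares over the ports. We abbreviate $b_k=b_k(0)$.

For $a,b>0$ and $q\ne0$, define $\Phi_q$ by a minimum over port values of mean $1$:
\begin{equation}
\frac1{\Phi_q(a,b)}=\min_m\Big[\sum_i|e^{\imath q_i}m(-e_i)-m(e_i)|^2+\frac{|m^{\rm o}|^2}a+\frac{|m^{\rm e}|^2}b\Big].\label{Phidef}
\end{equation}
Write $m(\pm e_i)=v_i\pm\imath u_i$, with $\sum_iv_i=d$. Minimizing over the $u_i$ leaves $\sum_i(k_i+2/b)|v_i|^2-2d/b$, where $k_i=\lambda_i/(1+2a-a\lambda_i/2)$. The minimum over the $v_i$ is $d^2/\sum_i(k_i+2/b)^{-1}-2d/b$, which gives
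\begin{equation}
\Phi_q(a,b)=\Big[\sum_i\frac{\lambda_i}{1+2a-(a-b)\lambda_i/2}\Big]^{-1}-\frac b{2d}.\label{Phi}
\end{equation}
Let $1+\phi_q$ be the unique minimizer, extended by (\ref{ext}). If $a,b,s$ depend on $q$ only through $\lambda$, then
\begin{equation}
\sum_{q\ne0}\Phi_q\,\phi_q=0.\label{sym}
\end{equation}
Indeed, this sum is invariant under the symmetries of the cube, while each $\phi_q$ averages to zero over them.

\subsubsection{Mean first-passage time}

For $n=1$, a function $F$ is a profile $m_x(y)$, where $y$ is the vacancy position seen from the tracer. Then $\av{F(x)}=\mean(m_x)$, the mean over $y\ne0$, and $\E(F)$ equals
\[
\E^{(1)}(m)=p\sum_x\Big[\sum_i|m_{x+e_i}(-e_i)-m_x(e_i)|^2+\frac1cQ_0(m_x)\Big]
\]
with $p=1/M$ and $c=1$. We solve (\ref{var}) for this form, keeping $p$ and $c$ free.

Split $m_x=m_x'+m_x''$, where $m'_x$ is harmonic off the ports and $m_x''$ vanishes on them. The energies of the two parts add. The function $w=(V/M)(G(e_1)-G)$ vanishes on the ports and has $-\Delta w=1/M$ off the origin. The Cauchy--Schwarz inequality then gives
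\[
|\mean(m''_x)|^2\le\omega\,Q_0(m_x''),\qquad\omega=\mean(w)=\frac{V^2}{M^2}G(0)-\frac1{2d},
\]
with equality for multiples of $w$. Each $m_x''$ with $x\ne0$ therefore contributes $c\omega/p$ to the maximum.

By (\ref{ext}), $\mean(m_x')$ is the mean $\mu_x$ of the port values. Put $\hat\mu_q=\sum_xe^{-\imath q\cdot x}\mu_x$ and $\Phi_q^+=\Phi_q(cb_1,cb_2)$. From $\mu_0=0$ and (\ref{ports}),
\[
\sum_x\mu_x=-\sum_{q\ne0}\hat\mu_q,\qquad\E^{(1)}(m')\ge\frac pV\sum_{q\ne0}\frac{|\hat\mu_q|^2}{\Phi_q^+}.
\]
The best choice is $\hat\mu_q=-V\Phi_q^+/p$. It is realized, with equality, by $m_x'=p^{-1}\sum_{q\ne0}\Phi_q^+[1-e^{\imath q\cdot x}(1+\phi_q)]$, which vanishes at $x=0$ by (\ref{sym}). The maximum is thus $VT_+$, where
\begin{equation}
T_+=\frac1p\Big[\sum_{q\ne0}\Phi_q(cb_1,cb_2)+\frac{M}{V}c\,\omega\Big].\label{Tplus}
\end{equation}
For $n=1$ and $r\neq0$, we obtain $T(r)=M\sum_{q\ne0}\Phi_q^+(1-\cos q\cdot r)+M\omega$. The first term is the persistent walk contribution. The second is the wait for the first arrival of the vacancy.

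\subsection{Bounds for $n\ge1$}

We now enclose the problem with $n$ vacancies between two single vacancy problems.

\subsubsection{Upper bound}

Given $f(\eta)$, let $m(y)$ be its conditional mean given $\eta_y=1$. Then $\av f=\mean(m)$, and
\[
p\,[m(y)-m(z)]=\av{\eta_y(1-\eta_z)(f-\sigma_{yz}f)}.
\]
Since $\av{\eta_y(1-\eta_z)}=pc$, the Cauchy--Schwarz inequality gives $\Sb(f)\ge(p/c)Q_0(m)$. Moreover, the conditional mean of $U_if$ given $\eta_{e_i}=1$ is $m(-e_i)$. Applying this to each $F(x)$, with Jensen's inequality for the tracer terms, we get $\E(F)\ge\E^{(1)}(m)$. Hence $\Tb\le T_+$ for every $n$.

\subsubsection{Lower bound}

For $q\ne0$, put $\beta=p'(1+\sqrt\lambda)$ and $s=\beta\sqrt\lambda/(1+\beta)$, and define
\begin{equation}
\Phi_q^-=\Phi_q\Big(\frac{c\,b_1(s)}{1+\beta},\frac{c\,b_2(s)}{1+\beta}\Big),\qquad T_-=\frac1p\sum_{q\ne0}\Phi_q^-.
\end{equation}
With the corresponding $\phi_q$, take $f_q=1+c^{-1}\sum_y\phi_q(y)\eta_y$. Its conditional mean is $m=1+\phi_q$, and $\Sb(f_q)=(p/c)Q_0(\phi_q)$. Given $\eta_{e_i}=1$, the other $n-1$ vacancies are uniform on $M-1$ sites. The conditional variance of $\nabla_if_q$ is therefore at most
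\[
\frac{p'}c\sum_{y\ne0,e_i}|e^{\imath q_i}\phi_q(y-e_i)-\phi_q(y)|^2 .
\]
Using $|e^{\imath q_i}u-v|^2\le(1+\sqrt\lambda)|u-v|^2+(1+1/\sqrt\lambda)\lambda_i|u|^2$ and summing over $i$, we find
\[
\E_q(f_q)\le p\Big[\sum_i|e^{\imath q_i}m(-e_i)-m(e_i)|^2+\frac{1+\beta}cQ_s(\phi_q)\Big]=\frac p{\Phi_q^-}.
\]
The function $F_-(x)=p^{-1}\sum_{q\ne0}\Phi_q^-(1-e^{\imath q\cdot x}f_q)$ vanishes at the target by (\ref{sym}). It satisfies $\sum_x\av{F_-(x)}=VT_-$ and $\E(F_-)\le VT_-$. By (\ref{var}) we conclude that, \emph{for all $d\ge2$, $X\ge5$ and $n$,}
\begin{equation}
\boxed{\,T_-\le\Tb\le T_+\,}\label{bracket}
\end{equation}
This has three consequences.
\begin{itemize}
\item[(i)] The bounds merge in both the dense and the dilute limit, uniformly in the volume:
\begin{equation}
T_+/T_-\le1+C\,c\,p\ln(2/p).\label{pinch}
\end{equation}
The single vacancy theory is thus asymptotically exact for $\Tb$ whenever $n=o(V)$. To prove (\ref{pinch}), note that $1\le\lambda\Phi_q(a,b)\le1+2\max(a,b)$, and that the $\omega$ term has relative size at most $2c/V$. This settles $p\ge1/2$. For $p<1/2$ we have $\beta,s\le Cp$. The $\alpha_k(0)$ stay away from $0$ and $1$, and $0\le\alpha_k(0)-\alpha_k(s)\le CV^{-1}\sum_{q\ne0}s/(s+\lambda)\le Cs\ln(2+1/s)$. Finally, by (\ref{Phidef}), $\Phi_q$ increases with $a$ and $b$, and $\Phi_q(\theta a,\theta b)\ge\theta\Phi_q(a,b)$ for $\theta\le1$.

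\item[(ii)] For a given starting point,
\begin{equation}
\Big|T(r)-\frac1p\sum_{q\ne0}\Phi_q^-(1-\cos q\cdot r)\Big|\le\sqrt{6\,T_+(T_+-T_-)}.\label{ptp}
\end{equation}
Indeed, any $F$ vanishing at the target has $\av{F(r)}=\mu_r-\mu_0+\mean(m_r'')$. Hence $|\av{F(r)}|^2\le p^{-1}(4V^{-1}\sum\Phi_q^++c\omega)\E(F)\le6T_+\E(F)/V$. We apply this to $h-F_-$, whose energy is at most $V(T_+-T_-)$.

\item[(iii)] The same two arguments, applied to (\ref{D}), give
\begin{equation}
1+\frac{2cb_1}{1+p'}\le\frac pD\le1+2cb_1.\label{Dbounds}
\end{equation}
The left side is the Nakazato--Kitahara value \cite{NK}. The right side is an explicit form of the positivity bound of \cite{KV,Spohn}.
\end{itemize}

\subsection{Large volume law at finite density}

From now on $p\ge p_0>0$, and $C$ may depend on $p_0$. We first control the fluctuations of the environment (a), the operator $\A_q^{-1}$ (b), and the range of the minimizer of (\ref{D}) (c). Together they give the pseudo-Green function of the tracer (d), and then the MFPT (e).

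We use two published facts. First, on a connected graph the exclusion process has the same spectral gap as a single walker \cite{CLR}. Let $\Lambda_R=\{0<|y|_\infty\le R\}$. On $\Lambda_R$ and on $\Lambda_R\setminus\Lambda_{\lfloor R/2\rfloor}$, this gap is at least $1/(CR^2)$. In particular,
\begin{equation}
\Var f\le CX^2\Sb(f).\label{gap}
\end{equation}
Second, let $\Hh_j$, for $0\le j\le\min(n,M-n)$, consist of the polynomials in $\eta$ of degree at most $j$ that are orthogonal to those of lower degree. Permutations of the sites preserve $\Hh_j$, and act on it by a representation that does not depend on $n$. The operator $K=M^{-1}\sum_{\{y,z\}}(1-\sigma_{yz})$, summed over all pairs, equals $K_j=j(M+1-j)/M$ on $\Hh_j$ \cite{DS,Filmus}.

We put $N=j+1$ on $\Hh_j$. This operator commutes with $S$ and $U_i$. Multiplication by $\eta_y$ changes $j$ by at most one, so it is bounded for each norm $\|N^\nu\cdot\|$.

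We also use an elementary identity. Suppose that a self-adjoint $\A$ couples only equal or neighboring blocks of an orthogonal decomposition $f=\sum f_j$, and let $Wf=\sum w_jf_j$ with real $w_j$. Expanding both sides gives
\begin{equation}
(Wf,\A Wf)=\mathrm{Re}\,(W^2f,\A f)-\sum_j(w_{j+1}-w_j)^2\,\mathrm{Re}\,(f_{j+1},\A f_j).\label{IMS}
\end{equation}

\subsubsection{Fluctuations of the environment}

\emph{Cost of a shift.} We claim that
\begin{equation}
\|(U_i-1)f\|^2\le C\,\Sb(N^{1/2}f).\label{shift}
\end{equation}
Both sides are diagonal in $j$ and involve only permutations, so we may take $f\in\Hh_j$ and $n=j$. The permutation $U_i$ rotates by one step each line parallel to $e_i$, the origin being removed. We rotate the lines one after another. On a line of length $\ell$, choose uniformly a site that carries the majority value, and move this value around the line by $\ell-1$ successive exchanges.

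Over all lines, at most $n$ exchanges alter the configuration. Each starting site has probability at most $2/\ell$. Once it is fixed, the configuration before a given exchange is a fixed permutation of $\eta$. The Cauchy--Schwarz inequality thus gives $\|(U_i-1)f\|^2\le2n\sum\|f-\sigma_{yz}f\|^2$, summed over consecutive sites of the lines. All these pairs are bonds except $\{e_i,-e_i\}$, whose exchange is a product of seven bond exchanges around the origin. This proves (\ref{shift}).

\emph{Influence of one site.} Let $a_f(y)^2=M^{-1}\sum_z\|f-\sigma_{yz}f\|^2$. Then $\sum_ya_f(y)^2=4(f,Kf)\le4\|N^{1/2}f\|^2$. Since $a_f(z)=a_{\sigma_{yz}f}(y)$, we have $|a_f(y)-a_f(z)|\le2\|f-\sigma_{yz}f\|$, and so $Q_0(a_f)\le8\Sb(f)$. The Poincar\'e inequality for the scalar function $a_f$ on $\Lambda_L$ gives, as $d\ge2$,
\begin{equation}
a_f(y)^2\le C\big[L^2\Sb(f)+L^{-2}\|N^{1/2}f\|^2\big],\qquad L\ge|y|_\infty.\label{trace}
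\end{equation}
For $L\ge X/2$ this follows instead from (\ref{gap}).

The relation $\sigma_{yz}\eta_y=\eta_z\sigma_{yz}$ gives $\eta_y-p-[K,\eta_y]=M^{-1}\sum_z(\eta_y-\eta_z)(1-\sigma_{yz})$. Between $g\in\Hh_k$ and $f\in\Hh_j$, the left side has matrix element $(1+K_j-K_k)(g,(\eta_y-p)f)$. As $K_j$ increases with $j$,
\begin{equation}
|(g,(\eta_y-p)f)|\le\|g\|\,a_f(y)\qquad\text{for }g\in\Hh_k,\ f\in\Hh_j,\ k\le j.\label{eta}
\end{equation}

\emph{Influence of a box.} Let $P_R$ be the conditional expectation given $\eta$ on $\Lambda_R$. Then
\begin{equation}
\Var(P_Rf)\le CR^d\big[L^2\Sb(f)+L^{-2}\|N^{1/2}f\|^2\big],\qquad L\ge R\ge1.\label{box}
\end{equation}
For $R>X/4$ this follows from (\ref{gap}). Otherwise, reveal the sites of $\Lambda_R$ one at a time. The martingale increment at $y$ is a conditional expectation of $f-\sigma_{yz}f$, averaged over the sites $z$ not revealed before $y$. There are at least $M/2$ of these, so its squared norm is at most $2a_f(y)^2$. Summing (\ref{trace}) gives (\ref{box}).

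\subsubsection{Estimation of $\A_q^{-1}$}

Let $q\ne0$ and $B=S+|q|^2$. We show that $\A_q$ behaves like $B$, up to powers of $N$. By (\ref{shift}),
\begin{equation}
\|\nabla_if\|+\E_q(f)^{1/2}\le C\|N^{1/2}B^{1/2}f\|.\label{upper}
\end{equation}
For the converse, put $v=N^{-1/2}f$. Since $\nabla_i=\xi_i+e^{\imath q_i}(U_i-1)$, the bound (\ref{shift}) applied to $v$ gives
\[
|\xi_i|\,|(N^{-1}f,\eta_{e_i}f)|\le\|v\|\,\|\eta_{e_i}\nabla_if\|+C\|v\|\,\|(U_i-1)v\|\le C\|v\|\,\E_q(f)^{1/2}.
\]
By (\ref{eta}), $(N^{-1}f,\eta_{e_i}f)$ differs from $p\|v\|^2$ by at most $C\|v\|a_v(e_i)$. We apply (\ref{trace}) to each component $v_j$, with $L^2=(j+1)/\epsilon$, and get $a_v(e_i)^2\le C\epsilon^{-1}\Sb(f)+C\epsilon\|v\|^2$. For $\epsilon$ small in terms of $p_0$, it follows that $|\xi_i|\,\|v\|\le C\E_q(f)^{1/2}$. Using (\ref{shift}) once more, we obtain
\begin{equation}
\|N^{-1/2}B^{1/2}f\|+\|N^{-1/2}\nabla_if\|\le C\,\E_q(f)^{1/2}.\label{coerc}
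\end{equation}

We now weight by the degree, as Landim, Olla and Varadhan \cite{LOV1} did for $q=0$. Take $w_j=(j+j_0)^{\nu+1/2}$ in (\ref{IMS}), with $\nu\ge0$. Since $S$ preserves the degree, $|(f_{j+1},\A_qf_j)|\le\sum_i\|\nabla_if_{j+1}\|\,\|\nabla_if_j\|$. The last sum in (\ref{IMS}) is therefore bounded in modulus by
\[
\frac{C_\nu}{j_0}\sum_i\|N^{-1/2}\nabla_iWf\|^2\le\frac{C_\nu'}{j_0}\,\E_q(Wf).
\]
For $j_0$ large, this gives $\E_q(Wf)\le2|(Wf,W\A_qf)|\le C\E_q(Wf)^{1/2}\|N^{1/2}B^{-1/2}W\A_qf\|$. By (\ref{coerc}),
\begin{equation}
\|N^\nu B^{1/2}\A_q^{-1}g\|\le C_\nu\|N^{\nu+1}B^{-1/2}g\|.\label{tame}
\end{equation}

Let $\partial^k$ be any derivative of order $k$ in $q$. Each term of $\partial\A_q$ contains a factor $\nabla_i$ or $\nabla_i^*$, and the higher derivatives of $\A_q$ are bounded. From (\ref{upper}) and $B\ge|q|^2$, we get $\|N^\nu B^{-1/2}(\partial^k\A_q)g\|\le C_{\nu,k}|q|^{-k}\|N^{\nu+1/2}B^{1/2}g\|$ for $k\ge1$. A derivative of $\A_q^{-1}$ is a sum of alternating products of $\A_q^{-1}$ and derivatives of $\A_q$. Each factor costs a finite power of $N$, which is harmless because $N1=1$. Thus
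\begin{equation}
u_q=\A_q^{-1}1\qquad\text{satisfies}\qquad\|N^\nu\partial^ku_q\|\le C_{\nu,k}|q|^{-2-k}\quad(\nu,k\ge0).\label{symbol}
\end{equation}

\subsubsection{Estimation of the corrector}

Let $\chi_k$ be the minimizer of (\ref{D}) for the direction $e_k$, with $\av{\chi_k}=0$. It solves $\A_0\chi_k=\eta_{e_k}-\eta_{-e_k}$, it is odd under $y\mapsto-y$, and $\E_0(\chi_k)=p-D\le1$. We approximate it by local functions, combining the spatial cutoff of \cite{JLQY} with Widman's hole-filling argument \cite{Widman}. Algebraic rates for the bulk diffusion coefficient were obtained by another method in \cite{FGW}.

Put $\Pi_R=P_R-P_{R-1}$. We first show that
\begin{equation}
\sum_{R\ge1}R^{-2}\|\Pi_Rf\|^2\le C\,\Sb(f)\qquad\text{for odd }f.\label{hardy}
\end{equation}
Define radii by $R_0=\lfloor X/2\rfloor$ and $R_{l+1}=\lfloor R_l/2\rfloor$, down to $0$. The function $g_l=(P_{R_l}-P_{R_{l+1}})f$ is odd, while the vacancy numbers in $\Lambda_{R_{l+1}}$ and in $\Lambda_{R_l}\setminus\Lambda_{R_{l+1}}$ are even. So $g_l$ has mean zero given these two numbers. The spectral gap gives $\|g_l\|^2\le CR_l^2\sum\|(1-\sigma_{yz})g_l\|^2$, summed over the bonds inside either set. These exchanges commute with $P_{R_l}-P_{R_{l+1}}$. Summing over $l$ by orthogonality proves (\ref{hardy}).

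Next, $\A_0$ maps functions of $\Lambda_R$ to functions of $\Lambda_{R+1}$, so (\ref{IMS}) applies to the blocks $\Pi_R$. Let $\Sb_R$ be the part of $\Sb$ due to the bonds leaving $\Lambda_R$. Then
\begin{equation}
|(\Pi_{R+1}f,\A_0\Pi_Rf)|\le C\big[\|\Pi_Rf\|^2+\|\Pi_{R+1}f\|^2+\Sb_R(f)\big].\label{off}
\end{equation}
This is clear for the tracer part of $\A_0$, which is bounded. The part due to $S$ equals $\sum(\delta_z,(1-\sigma_{yz})P_Rf)$, summed over bonds with $y\in\Lambda_R$ and $z\notin\Lambda_R$. Here $\delta_z$ is the conditional expectation of $\Pi_{R+1}f$ given $\eta$ on $\Lambda_R\cup\{z\}$. That of $f$ is $P_Rf+\delta_z$, so $\|(1-\sigma_{yz})P_Rf\|\le\|(1-\sigma_{yz})f\|+2\|\delta_z\|$. Given $\eta$ on $\Lambda_R$, the other $\eta_z$ are exchangeable with a fixed sum, so their correlation matrix has norm at most $2$. Hence $\sum_z\|\delta_z\|^2\le2\|\Pi_{R+1}f\|^2$, and (\ref{off}) follows.

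For an integer $\ell\ge1$, let $w_R$ be $0$ for $R\le\ell$, $1$ for $R\ge2\ell$, and linear in between. Then $(W^2\chi_k,\A_0\chi_k)=0$, because $\A_0\chi_k$ depends only on $\Lambda_1$. Set $E(\ell)=\sum_{R\ge\ell}R^{-2}\|\Pi_R\chi_k\|^2$. Equations (\ref{hardy}), (\ref{IMS}) and (\ref{off}) give
\[
E(3\ell)\le C\,\E_0(W\chi_k)\le C'\big[E(\ell)-E(3\ell)+\ell^{-2}\big].
\]
Thus $E(3\ell)\le\frac{C'}{1+C'}E(\ell)+\ell^{-2}$, and $E(1)\le C$. Iterating, $E(\ell)\le C\ell^{-2\gamma_0}$ for some $\gamma_0\in(0,1)$ that depends only on $d$. The function $\chi_k^\ell=\chi_k-W\chi_k$ depends only on $\Lambda_{2\ell-1}$, and satisfies
\begin{equation}
\|\chi_k^\ell\|\le C\ell,\qquad\E_0(\chi_k-\chi_k^\ell)\le C\ell^{-2\gamma_0}.\label{local}
\end{equation}

\subsubsection{Pseudo-Green function of the tracer}

We now compare $u_q$ with $1/(D\lambda)$, recalling that $D\ge p_0/C$ by (\ref{Dbounds}). Take $|q|$ small and $\ell=\lceil|q|^{-1/(2d)}\rceil$. Put
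\[
\chi=\sum_k\xi_k\chi_k,\qquad J_i=\eta_{e_i}\big(\xi_i+(U_i-1)\chi\big),
\]
and define $\chi^\ell$ and $J_i^\ell$ in the same way from the $\chi_k^\ell$. The equation for $\chi_k$ and the reflection symmetries give, for every $g$,
\[
(g,S\chi)+\sum_i\big((U_i-1)g,J_i\big)=0,\qquad\av{J_i}=D\xi_i.
\]
Let $v=1+\chi^\ell$, so that $\eta_{e_i}\nabla_iv=J_i^\ell+\xi_i\eta_{e_i}U_i\chi^\ell$. Using (\ref{local}), and then $\nabla_i=(U_i-1)+\xi_iU_i$, we get
\begin{align*}
(g,\A_qv)&=(g,S\chi)+\sum_i(\nabla_ig,J_i)+\mathrm{err}\\
&=D\lambda\,(g,1)+\sum_i\xi_i^*\big(g-\av g,U_i^*J_i\big)+\mathrm{err},
\end{align*}
with $|\mathrm{err}|\le C|q|(\ell^{-\gamma_0}+|q|\ell)\,\E_q(g)^{1/2}$. In the last sum, replacing $J_i$ by $J_i^\ell$ costs at most $C|q|^2\ell^{-\gamma_0}\|g\|$. The function $U_i^*J_i^\ell$ depends only on $\Lambda_{2\ell}$ and has norm at most $C|q|$. By (\ref{box}) with $L=|q|^{-1/2}$, its contribution is at most $C|q|^{3/2}\ell^{d/2}\|N^{1/2}B^{1/2}g\|$. With $\gamma=\gamma_0/(8d)$, these bounds and (\ref{upper}) give
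\[
|(g,\A_qv-D\lambda)|\le C|q|^{1+4\gamma}\|N^{1/2}B^{1/2}g\|.
\]
Choose $g=\A_q^{-1}g'$ with $g'$ arbitrary, and use (\ref{tame}) and $\|v-1\|\le C|q|\ell$. This yields $\|N^{-3/2}(1-D\lambda u_q)\|\le C|q|^{4\gamma}$. By (\ref{symbol}), $\|N^{3/2}(1-D\lambda u_q)\|\le C$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\|u_q-1/(D\lambda)\|\le C|q|^{2\gamma-2}.\label{hom}
\end{equation}
When $|q|$ is not small, this is immediate from (\ref{symbol}).

To return to real space, cut $u_q-1/(D\lambda)$ into smooth periodic pieces supported where $|q|$ is of order $\delta$, for dyadic $\delta\ge1/(CX)$. A piece is bounded by $C\delta^{2\gamma-2}$, and its derivatives of order $2d$ by $C\delta^{-2-2d}$. By the Landau--Kolmogorov inequality, its derivative of order $d$ along any axis is at most $C\delta^{\gamma-2-d}$. Its support contains at most $CV\delta^d$ lattice wave vectors. Summing by parts $d$ times along the largest coordinate of $r$, we bound its Fourier transform by $C\delta^{d-2+\gamma}\min(1,(\delta|r|)^{-d})$, where $|r|$ is the distance on the torus. Since $0<d-2+\gamma<d$, the sum over $\delta$ gives
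\begin{equation}
u(r)=\frac1V\sum_{q\ne0}e^{\imath q\cdot r}u_q,\qquad\Big\|u(r)-\frac{G(r)}D\Big\|\le C(1+|r|)^{2-d-\gamma}.\label{green}
\end{equation}
The function $u$ solves $\A u=\delta_{x,0}-1/V$. It is the pseudo-Green function of the interacting tracer.

\subsubsection{Mean first-passage time with $n$ vacancies}

For a Markovian walker the pseudo-Green function determines the MFPT \cite{Condamin}. Here the environment is out of equilibrium when the tracer reaches the target, and we must control this effect. Define $\varphi(\eta)$ by
\[
\A h=1-V\delta_{x,0}\,\varphi .
\]
Summing over all states gives $\av\varphi=1$. Pairing the equation with $u(x-r)$ gives the exact relation
\begin{equation}
T(r)=\Tb-V\big(\varphi,u(-r)\big).\label{exact}
\end{equation}
It remains to bound $\|\varphi\|$. The function $\tilde h=h/V+u$ satisfies $\A\tilde h=\delta_{x,0}(1-\varphi)$ and $\tilde h(0)=u(0)$. Since $1-\varphi$ has mean zero, (\ref{green}) gives
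\[
\E(\tilde h)=\big(u(0)-G(0)/D,\,1-\varphi\big)\le C\|\varphi\|.
\]
On the other hand, $h(0)=0$, so $\varphi-1/V$ is the sum of the increments of $h/V=\tilde h-u$ over the allowed tracer steps out of the target. The increments of $\tilde h$ have norm at most $\E(\tilde h)^{1/2}$. Those of $u$ are bounded, by (\ref{green}) and $0\le G(0)-G(e_1)\le1/(2d)$. Hence $\|\varphi\|\le C+C\|\varphi\|^{1/2}$, and so $\|\varphi\|\le C$.

Inserting (\ref{green}) in (\ref{exact}), at $r$ and at $0$, we obtain our main result. \emph{For each $d\ge2$ there is $\gamma>0$, and for each $p_0>0$ there is $C$, such that for all $X\ge5$, all $n\ge p_0M$ and all $r$,}
\begin{equation}
\boxed{\ \Big|\frac{T(r)}V-\mathcal R-\frac{G(0)-G(r)}D\Big|\le\frac C{(1+|r|)^{d-2+\gamma}},\qquad\mathcal R=\frac{\Tb}V-\frac{G(0)}D,\qquad|\mathcal R|\le C.\ }\label{main}
\end{equation}
The two parameters $\Tb$ and $D$ are enclosed by (\ref{bracket}) and (\ref{Dbounds}). In two and three dimensions,
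\[
T(r)=\frac V{2\pi D}\ln|r|+O(V)\quad(d=2),\qquad
T(r)=\Tb-\frac{V\,(1+o(1))}{4\pi D|r|}\quad(d=3,\ 1\ll|r|\ll X).
\]
For $d=2$ we also get $\Tb\sim V\ln X/(2\pi D)$, uniformly over \emph{all} $n$. For $p\ge p_0$ this is (\ref{main}). For $p<p_0$, equations (\ref{pinch}) and (\ref{Dbounds}), with $\Phi_q^+=(1+2cb_1)/\lambda+O(1)$, give it up to a relative error that vanishes with $p_0$.

We can now compare with the approximation of \cite{T}. Equation (\ref{main}) confirms its form, but changes the coefficient of $G(0)-G(r)$. The approximation replaces $p/D$ by $(1+c\alpha)/(1-c\alpha)=1+2\alpha c+O(c^2)$, where $\alpha$ is the large volume limit of $\alpha_1(0)$. At fixed density, $D$ converges to the infinite lattice coefficient $D_s$ \cite{LOV2}, and $(1-c)/D_s=1+\alpha c/(1-\alpha)+O(c^2)$ \cite{MJB}. The true first order coefficient is therefore $\pi/2-1\simeq0.571$ instead of $0.727$ in two dimensions, and $0.266$ instead of $0.420$ in three.

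\subsubsection{First-passage distribution}

We use the spectral approach of Aldous and Brown \cite{AB}. In this section, norms of functions of $(x,\eta)$ include the sum over $x$. By (\ref{coerc}), $|q|^2|\av f|^2\le C\E_q(f)$. Together with (\ref{gap}), this shows that the relaxation time $\tau$ of $\A$ is at most $CX^2$. Since $\Tb\ge T_-\ge VG(0)$, it also gives, by Fourier expansion,
\begin{equation}
|\av{F(r)}|^2\le CG(0)\E(F)\le C\,\Tb\,\E(F)/V\qquad\text{if }F(0)=0.\label{point}
\end{equation}
In particular $T(r)\le C\Tb$. We may assume $\tau\le\Tb/2$, since (\ref{dist}) below is otherwise trivial.

Restrict $\A$ to the functions that vanish at the target. Its lowest eigenvalue satisfies $\mu\le\E(h)/\|h\|^2\le1/\Tb$, and by the min--max principle all others are at least $1/\tau$. Write $1_{x\ne0}=\psi+\psi'$, where $\psi$ is the component along the ground state. The Poincar\'e inequality for $\psi$ reads $\|\psi\|^2-\|\psi\|^4/V\le\tau\mu\|\psi\|^2$, and we also have $V\Tb\ge\|\psi\|^2/\mu$. Therefore
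\[
\|\psi'\|^2\le V-\|\psi\|^2\le V\tau/\Tb,\qquad1-\tau/\Tb\le\mu\Tb\le1.
\]
Now $h=\psi/\mu+\A^{-1}\psi'$, and the survival probability is $e^{-\mu t}\psi+e^{-t\A}\psi'$. The two remainders have energies at most $\tau\|\psi'\|^2$ and $\tau t^{-2}\|\psi'\|^2$. By (\ref{point}), their averages at $r$ are $O(\tau)$ and $O(\tau/t)$. Eliminating $\av{\psi(r)}$, we obtain for all $r$ and $t>0$
\begin{equation}
\Big|{\rm Prob}_r(\mathbf T>t)-\frac{T(r)}{\Tb}\,e^{-t/\Tb}\Big|\le CX^2\Big(\frac1t+\frac1{\Tb}\Big).\label{dist}
\end{equation}
For $t$ of order $\Tb$, the error is $O(1/\ln X)$ if $d=2$ and $O(X^{2-d})$ if $d\ge3$. The form found in \cite{Benichou} for Markovian walkers thus holds for the interacting tracer. For a uniform starting point, the same decomposition gives ${\rm Prob}(\mathbf T>t)=e^{-t/\Tb}+O(X^2/\Tb)$.

\subsubsection{Limit of the residual term for $d\ge3$}

For $d\ge3$, $\Tb$ is of order $V$, so $\mathcal R$ contributes at leading order. Let $\mathcal N(t)$ be the mean number of distinct sites visited by the tracer in a time $t$, at equilibrium. For a uniform starting point, $\mathcal N(t)=V\,{\rm Prob}(\mathbf T\le t)$. Hence
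\[
\mathcal N(t)/t=V/\Tb+O(t/V+X^2/t).
\]
Iterating (\ref{tame}) gives $(1,\A_q^{-d}1)\le C|q|^{-2d}$, and so $(1,e^{-t\A_q}1)\le C(1+t|q|^2)^{-d}$. Summing over $q$, any given displacement in a time $t$ has probability at most $\varrho(t)=1/V+C(1+t)^{-3/2}$.

Cut $[0,t]$ into $k$ intervals of length $t_0\ge1$, and count the visited sites in each. If a site is counted again, then either the tracer occupies it at the start of the interval, or it jumps to it after leaving it in an earlier interval. Jump rates are bounded and the process is stationary, so such pairs of jumps at times $s<s'$ have density at most $C\varrho(s'-s)$. Integrating, $0\le k\mathcal N(t_0)-\mathcal N(t)\le C(k\sqrt{t_0}+t^2/V)$. For fixed $t_0$ and $t$ of order $X^{5/2}$, we get
\[
\big|V/\Tb-\mathcal N(t_0)/t_0\big|\le C\big(t_0^{-1/2}+X^{-1/2}\big).
\]
Let $X\to\infty$ with $p$ converging in $(0,1)$. The initial law converges locally to a product measure, and the dynamics has finite range and bounded rates. So $\mathcal N(t_0)$ converges to its value $\mathcal N_\infty(t_0)$ on $\mathbb Z^d$. Letting $t_0\to\infty$, we conclude that
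\begin{equation}
\frac{\Tb}V\to\frac1\kappa,\qquad\mathcal R\to\frac1\kappa-\frac{G_{\mathbb Z^d}(0)}{D_s},\qquad\text{where }\kappa=\lim_{t\to\infty}\frac{\mathcal N_\infty(t)}t>0.
\end{equation}

\section*{Conclusion}

Far from the target, hard-core crowding enters the MFPT through two numbers only. The self-diffusion coefficient fixes the dependence on the starting point. A residual term accounts for the rest, and for $d\ge3$ it is determined by $D_s$ and the rate at which the tracer discovers new sites. The MFPT in turn determines the first-passage distribution on the time scale $\Tb$. For every volume and every number of vacancies, the global MFPT lies between two explicit sums, which merge at low and at high density.

Some questions remain open. At intermediate density we have bounds on $D$ and $\mathcal R$, but no closed form. The exponent $\gamma$ is not optimized. The constant in (\ref{main}) depends on $p_0$, so at vanishing vacancy density we rely on (\ref{bracket})--(\ref{ptp}). In two dimensions we have shown that $\mathcal R$ is bounded, but not that it converges.

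\end{document}
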